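# A short proof of the logical limit laws for Mallows permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller, Skerman and Verstraaten determined which first-order limit laws hold for Mallows permutations with a fixed parameter $q$. They also proved that the convergence law fails in the language of two orders when $|q-1|<1/\log^* n$. We give short, elementary proofs of both theorems, quoting no result about Mallows permutations. The same method replaces $1/\log^* n$ by any computable sequence tending to zero, and we show that computability cannot be dropped.

## 1. Introduction

Let $[n]=\{1,\dots,n\}$ and $q>0$. A random permutation $\Pi_n\in S_n$ has the distribution $\mathrm{Mallows}(n,q)$ if $\mathbb P(\Pi_n=\pi)$ is proportional to $q^{\operatorname{inv}\pi}$, where $\operatorname{inv}\pi$ is the number of inversions.

Following Albert, Bouvel and Féray [1], we use two first-order languages with equality. In both, variables range over the positions $[n]$.

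* **TOOB** has one binary relation, $\pi(x)=y$.
* **TOTO** has two linear orders: $x<_1y$ means $x<y$, and $x<_2y$ means $\pi(x)<\pi(y)$.

The *convergence law* holds if $\mathbb P(\Pi_n\models\varphi)$ converges for every sentence $\varphi$. The *zero–one law* holds if, in addition, every limit is $0$ or $1$. Put $T(0)=1$, $T(k)=2^{T(k-1)}$ and $\log^*n=\min\{k:T(k)\ge n\}$.

The following theorem combines the two main results of Müller, Skerman and Verstraaten [12, Theorems 1.1 and 1.2].

**Theorem 1.**

* **(a)** If $q=q(n)$ satisfies $|q-1|<1/\log^*n$, the convergence law fails in TOTO. A single sentence has probability with $\liminf$ equal to $0$ and $\limsup$ equal to $1$ for all such sequences.
* **(b)** For fixed $q\ne1$, the convergence law holds in TOTO, but the zero–one law fails.
* **(c)** For fixed $q<1$, the zero–one law holds in TOOB.
* **(d)** For fixed $q>1$, the convergence law fails in TOOB.
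* **(e)** For $q=1$, the convergence law holds in TOOB, but the zero–one law fails.

### Previous proofs

Part (e) is due to Compton [4]. Non-convergence in TOTO at $q=1$ is due to Foy and Woods [7], and also follows from Spencer's work on random orders [16]. For (a)–(d) in full, the only proofs I know are those of [12], which run as follows.

For (a), directed graphs are defined on families of about $\log\log n$ random intervals. A series of concentration estimates shows that, at $q=1$, every such graph can be realized and two families can be compared in size by a definable matching. The result is then extended in four steps to wider ranges of $q$, using definable random prefixes.

Part (b) uses the infinite Mallows permutation, moment bounds for its regeneration times, and a countable Markov chain. Parts (c) and (d) rest on theorems of He, Müller and Verstraaten [9]: a central limit theorem for cycle counts, and a comparison of the tails of two limiting fixed-point distributions.

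### What is new

The main contribution is a much shorter proof of Theorem 1, based on three lemmas.

For (a), we read the permutation as a word over an initial segment of its own positions. Every relation on that segment can be spelled by a subword (Lemma 3), and we use such relations as certificates for values of the Ackermann function. Two features remove most of the earlier work.

1. Numbers are represented by positions, so $<_1$ already compares them.
2. No permutation contains a certificate for a false value. The sentence may therefore search the whole permutation, and need not locate a part that is nearly uniform.

The whole window of $q$ is handled in one step.

Parts (b)–(d) follow from one inclusion–exclusion calculation (Lemma 4) and one fact about finite monoids (Lemma 5). For (d), a parity count replaces the tail comparison and gives more: for every $\varepsilon>0$, some sentence has probability at least $1-\varepsilon$ for all large odd $n$, and at most $\varepsilon$ for all large even $n$.

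Section 8 of [12] asks how wide the window in (a) can be. It also suggests that the probability of the sentence constructed there converges for some sequence $q(n)\to1$. We obtain the following.

**Theorem 2.**

* **(i)** Theorem 1(a) holds for the window $|q(n)-1|\le\delta(n)$ whenever $\delta$ is a computable sequence of nonnegative rationals with $\liminf\delta(n)=0$. In particular, the TOTO convergence law fails for every computable sequence of positive rationals $q(n)\to1$.
* **(ii)** There is a nondecreasing sequence of rationals $q(n)\to1$ for which the TOTO convergence law holds.

### Tools and credit

Part (a) uses no outside result. For (b) and (c), write $\equiv_d$ for agreement on all sentences of quantifier depth at most $d$. We use three textbook facts [10, Chapter 3]:

* $\equiv_d$ has finitely many classes.
* Two structures are $\equiv_d$-equivalent exactly when Duplicator wins the $d$-round Ehrenfeucht–Fraïssé game on them.
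* Any two finite linear orders with at least $2^d$ elements are $\equiv_d$-equivalent.

Part (e) is only quoted in [12]. For completeness, Section 5 derives it from two classical theorems.

Obtaining non-convergence from arithmetic on a small set is an old strategy. See Compton, Henson and Shelah [5], and Shelah and Spencer [14], whose method is followed in [12]. Lemma 5 is a standard fact about aperiodic monoids, and its use here is in the spirit of arguments for random words [11, 15]. The compatibility of $\equiv_d$ with direct sums appears in [1]. The decomposition of Mallows permutations into direct sums is well known [3, 13], and the confinement of odd cycles to a central block appears in [8, 9]. We prove what we need of all of these.

## 2. Three elementary facts

For $\pi\in S_n$ let $c_i=|\{j<i:\pi(j)>\pi(i)\}|$. The map $\pi\mapsto(c_1,\dots,c_n)$ is a bijection onto $\prod_{i=1}^n\{0,\dots,i-1\}$, and $\operatorname{inv}\pi=\sum_i c_i$. So under $\mathrm{Mallows}(n,q)$ the $c_i$ are independent, with $\mathbb P(c_i=j)$ proportional to $q^j$. Also, $(c_1,\dots,c_M)$ is the code of the *pattern*, or relative order, of the first $M$ entries. Hence:

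**(F1)** For $M\le n$, the pattern of the first $M$ entries of $\Pi_n$ is $\mathrm{Mallows}(M,q)$.

**(F2)** $\sum_{\pi\in S_n}q^{\operatorname{inv}\pi}=\prod_{i=1}^n(1+q+\dots+q^{i-1})$.

The complement $\bar\pi(i)=n+1-\pi(i)$ has $\binom n2-\operatorname{inv}\pi$ inversions. Hence:

**(F3)** $\bar\Pi_n$ is $\mathrm{Mallows}(n,1/q)$.

## 3. Non-convergence near $q=1$

### Coding relations

Let $\pi\in S_n$ and $m,y\in[n]$. Among the positions $a\le m$ with $\pi(a)<\pi(y)$, let $\lambda_m(y)$ be the one with the largest value $\pi(a)$. If there is no such position, put $\lambda_m(y)=*$. The statement $\lambda_m(y)=a$ is the TOTO formula
$$a\le_1m\ \wedge\ a<_2y\ \wedge\ \neg\exists z\,(z\le_1m\wedge a<_2z\wedge z<_2y).$$

For $m,s,t\in[n]$, let $R_{m,s,t}$ be the set of triples in $[m]^3$ that appear as three consecutive letters of the word
$$\lambda_m(s)\,\lambda_m(s+1)\cdots\lambda_m(t).$$
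A ternary relation is *coded* in $\pi$ if it equals some $R_{m,s,t}$.

Successor is definable from $<_1$, so "$(a,b,c)\in R_{m,s,t}$" is a single TOTO formula in six free variables. By quantifying over $m,s,t$, a sentence can therefore quantify over coded relations.

**Lemma 3.** Let $m$ be larger than a suitable absolute constant, and put $M=M(m)=2^{m^4}$. If $n\ge M$ and $|q-1|\le M^{-2}$, then any given $R\subseteq[m]^3$ is coded in $\Pi_n$ with probability at least $1-9/m$.

*Proof.* The empty relation is coded by taking $s=t$. Otherwise, list the triples of $R$ in a word
$$W=a_1b_1c_1*a_2b_2c_2*\cdots$$
of length $\ell\le4m^3$. It suffices that $W$ appear as a block of consecutive letters in $\lambda_m(m+1)\cdots\lambda_m(M)$. This event depends only on the pattern of the first $M$ entries, so by (F1) we may assume $n=M$.

First let $q=1$. Generate the permutation as the pattern of independent uniform variables $U_1,\dots,U_M\in[0,1]$. The points $U_1,\dots,U_m$ cut $[0,1]$ into $m+1$ gaps, one for each letter of $[m]\cup\{*\}$. For $y>m$, the letter $\lambda_m(y)$ names the gap containing $U_y$.

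By a union bound, some gap is shorter than $m^{-3}$ with probability at most
$$2m^{-3}\left(\tbinom m2+m\right)\le 2/m.$$
Condition on values of $U_1,\dots,U_m$ for which no gap is this short. Disjoint blocks of $\ell$ later positions then spell $W$ independently, each with probability at least $m^{-3\ell}$. There are at least $m^{3\ell+1}$ such blocks, because $m+\ell m^{3\ell+1}=2^{O(m^3\log m)}\le M$. All of them fail with probability at most $e^{-m}$. The total failure probability is thus at most $3/m$.

For $|q-1|\le M^{-2}$, the probabilities of any two elements of $S_M$ differ by a factor of at most
$$\max(q,1/q)^{M^2/2}\le(1+2M^{-2})^{M^2/2}\le e.$$
Each element therefore has probability at most $e/M!$, and the failure probability is at most $3e/m<9/m$. ∎

### Certificates

Define the Ackermann functions on the positive integers by
$$A_1(b)=2b,\qquad A_a(1)=2,\qquad A_a(b)=A_{a-1}\bigl(A_a(b-1)\bigr)\quad(a,b\ge2).$$
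Then $A_2(b)=2^b$ and $A_3(b)=T(b)$. Induction gives $A_a(b)>b$, so each $A_a$ is strictly increasing.

Call a set $R$ of triples of positive integers a *certificate* if every $(a,b,c)\in R$ satisfies at least one of the following:

1. $b=1$ and $c=2$;
2. $a=1$ and $(1,b-1,c-2)\in R$;
3. for some $x$, both $(a,b-1,x)$ and $(a-1,x,c)$ are in $R$.

By lexicographic induction on $(a,b)$, every triple in a certificate satisfies $c=A_a(b)$. Conversely,
$$G_m=\{(a,b,c)\in[m]^3:c=A_a(b)\}$$
is a certificate, because the number $x=A_a(b-1)$ needed in rule 3 is less than $c$.

Fixed integers, and subtraction of $1$ or $2$, are definable from $<_1$. So there is a TOTO formula $\mathrm{Ack}(a,b,c)$ saying that some coded certificate contains $(a,b,c)$. In every permutation:

* $\mathrm{Ack}(a,b,c)$ implies $c=A_a(b)$;
* if $G_m$ is coded, then $\mathrm{Ack}(a,b,c)$ holds for all $(a,b,c)\in G_m$.

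### Proof of Theorem 1(a)

Let $\varphi$ be the sentence

> there is a largest $b$ satisfying $\exists c\,\mathrm{Ack}(5,b,c)$, and this $b$ satisfies $\exists j\,\mathrm{Ack}(1,j,b)$.

For large $k$, put
$$m=A_5(k),\qquad M=2^{m^4},\qquad n_k=T(M^2).$$
Then $n_k\ge M$ and $|q(n_k)-1|<1/\log^*n_k=M^{-2}$. By Lemma 3, $G_m$ is coded in $\Pi_{n_k}$ with probability at least $1-9/m$. Suppose that it is.

Since $m$ is large, $M^2<T(m-2)<T(A_4(m-2))=A_4(m-1)$. Hence
$$n_k<T\bigl(A_4(m-1)\bigr)=A_4(m)=A_5(k+1).$$
So no positions $b,c$ with $b>k$ satisfy $\mathrm{Ack}(5,b,c)$. On the other hand, $(5,k,m)\in G_m$. The largest $b$ in $\varphi$ is therefore $k$.

If $k$ is even, then $(1,k/2,k)\in G_m$, so $\varphi$ holds. If $k$ is odd, then $\varphi$ fails, because $\mathrm{Ack}(1,j,k)$ implies $k=2j$. Thus $\mathbb P(\Pi_{n_k}\models\varphi)$ tends to $1$ along even $k$ and to $0$ along odd $k$, uniformly over the permitted sequences $q$. ∎

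## 4. Fixed $q\neq1$

Write $|\alpha|$ for the size of a permutation, allowing the empty permutation of size $0$. The *direct sum* $\alpha\oplus\beta$ consists of the entries of $\alpha$, followed by the entries of $\beta$ increased by $|\alpha|$. Say that $\zeta$ *occurs at* $j$ in $\pi$ if $\pi=\alpha\oplus\zeta\oplus\gamma$ for some $\alpha,\gamma$ with $|\alpha|=j$. In particular, the empty permutation occurs at $j$ exactly when $\pi([j])=[j]$.

For $0<q<1$, define the weight $w(\pi)=(1-q)^{|\pi|}q^{\operatorname{inv}\pi}$. It satisfies $w(\alpha\oplus\beta)=w(\alpha)w(\beta)$. By (F2), the total weight of $S_n$ is
$$u_n=\prod_{i=1}^n(1-q^i),$$
so $\mathbb P(\Pi_n=\pi)=w(\pi)/u_n$. Since $\sum q^i<\infty$, the sequence $u_n$ has a limit $u>0$.

**Lemma 4.** Fix $0<q<1$, a permutation $\zeta$, and $\varepsilon>0$. There is an integer $K$ such that the following holds for all integers $a\ge0$ and $n\ge2(a+K)$. With probability at least $1-\varepsilon$, there is a $j\in[a,a+K]$ such that $\zeta$ occurs in $\Pi_n$ both at $j$ and at $n-j$.

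*Proof.* Put $p=u\,w(\zeta)\in(0,1)$, and choose $r$ with $(1-p^2)^r<\varepsilon$. For an integer $D>|\zeta|$, put $K=(r+1)D$ and $j_i=a+iD$ for $1\le i\le r$. The $2r$ places $j_i$ and $n-j_i$ are at distance at least $D$ from each other and from $0$ and $n$.

Choose any $t$ of these places. The permutations in which $\zeta$ occurs at all of them are exactly those of the form
$$\beta_0\oplus\zeta\oplus\beta_1\oplus\dots\oplus\zeta\oplus\beta_t,$$
where the $\beta_i$ are arbitrary permutations of prescribed sizes $g_i\ge D-|\zeta|$. Their total probability is
$$w(\zeta)^t\,u_{g_0}\cdots u_{g_t}/u_n.$$
This tends to $p^t$ as $D\to\infty$, uniformly in $a$ and $n$. By inclusion–exclusion, the probability that no $j_i$ works tends uniformly to
$$\sum_{s=0}^r(-1)^s\binom rs p^{2s}=(1-p^2)^r<\varepsilon.$$
Take $D$ large. ∎

**Lemma 5.** Fix either language and $d\ge1$. Replacing a direct summand by a $\equiv_d$-equivalent one preserves the $\equiv_d$-class of the sum. Moreover, there is a permutation $\zeta$ such that
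$$\zeta\oplus\beta\oplus\zeta\equiv_d\zeta\qquad\text{for every permutation }\beta.$$

*Proof.* The relations between points in different summands depend only on which summand comes first. So Duplicator can play separately in each summand, which proves the first claim. The $\equiv_d$-classes therefore form a finite monoid $H$ under $\oplus$. We write it multiplicatively.

Let $N=2^d$. Then $x^N=x^{N+1}$ for every $x\in H$. Indeed, consider the game on the sums of $N$ and of $N+1$ copies of one permutation. Duplicator chooses a copy using her strategy for linear orders of sizes $N$ and $N+1$. Within that copy she chooses the same point as Spoiler.

Choose an idempotent $z\in H$ for which $|zHz|$ is smallest. Given $x\in H$, put $y=zxz$ and $f=y^N$. Then $f$ is idempotent and $zf=fz=f$. Hence $fHf\subseteq zHz$, and minimality gives equality. In particular $z\in fHf$, so $z=fz=f$. It follows that
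$$zxz=y=yz=y^{N+1}=y^N=z.$$
Take any $\zeta$ in the class $z$. ∎

### Proof of Theorem 1(b)

By (F1), the TOTO property $\pi(1)<\pi(2)$ has probability $1/(1+q)$ for all $n\ge2$. So the zero–one law fails. Complementation just reverses $<_2$, so by (F3) it suffices to prove convergence for $q<1$.

Let $\varphi$ have depth $d$, and let $\varepsilon>0$. Take $\zeta$ from Lemma 5 and $K$ from Lemma 4. Put $L=K+|\zeta|$, and let $n\ge2L$.

Call $\alpha=\alpha'\oplus\zeta$ a *head* if $\zeta$ occurs in it only at $|\alpha'|$. Call $\gamma=\zeta\oplus\gamma'$ a *tail* if $\zeta$ occurs in it only at $0$. For each head $\alpha$ and tail $\gamma$ of size at most $L$, consider the event
$$E_{\alpha,\gamma}=\{\Pi_n=\alpha\oplus\beta\oplus\gamma\text{ for some }\beta\}.$$

These finitely many events are disjoint, since $\alpha$ must end with the first occurrence of $\zeta$ in $\Pi_n$ and $\gamma$ must begin with the last. By Lemma 4 with $a=0$, their union has probability at least $1-\varepsilon$. Each has a limiting probability:
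$$\mathbb P(E_{\alpha,\gamma})=w(\alpha)w(\gamma)\,\frac{u_{n-|\alpha|-|\gamma|}}{u_n}\longrightarrow w(\alpha)w(\gamma).$$

On $E_{\alpha,\gamma}$, Lemma 5 gives $\Pi_n\equiv_d\alpha'\oplus\zeta\oplus\gamma'$. So the truth of $\varphi$ there depends only on $(\alpha,\gamma)$. Thus, for every $\varepsilon>0$, the sequence $\mathbb P(\Pi_n\models\varphi)$ is eventually within $\varepsilon$ of a convergent sequence. It therefore converges. ∎

### Proof of Theorem 1(c)

Fix $d$ and take $\zeta$ from Lemma 5 for TOOB. In this language $\oplus$ is disjoint union, so it is commutative up to isomorphism. Since $\zeta\equiv_d\zeta\oplus\zeta$, all $\alpha$ and $\gamma$ satisfy
$$\alpha\oplus\zeta\oplus\gamma\ \equiv_d\ \zeta\oplus(\alpha\oplus\gamma)\oplus\zeta\ \equiv_d\ \zeta.$$
By Lemma 4, $\zeta$ occurs in $\Pi_n$ with probability tending to $1$. Hence $\mathbb P(\Pi_n\equiv_d\zeta)\to1$. ∎

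### Proof of Theorem 1(d)

Let $X$ be the number of points lying on odd cycles of $\Pi_n$. The even cycles cover an even number of points, so $X\equiv n\pmod2$.

Fix $0<\varepsilon<1/2$. By (F3), Lemma 4 applies to $\bar\Pi_n$. Use it with $\zeta$ empty and, for $n\ge2K$, with $a=\lfloor n/2\rfloor-K$. Put $L=2K+1$. With probability at least $1-\varepsilon$, there is a $j$ with $0\le n-2j\le L$ such that $\bar\Pi_n$ preserves both $[j]$ and $[n-j]$.

In that case $\Pi_n$ exchanges the set of the first $j$ positions with the set of the last $j$. Every cycle meeting these sets is then even, so $X\le L$.

Let $\psi$ say that the number of points on odd cycles of length at most $L$ belongs to $\{1,3,\dots,L\}$. Since $L$ is fixed, this is a TOOB sentence. When $X\le L$, it holds exactly when $n$ is odd. So $\mathbb P(\Pi_n\models\psi)$ is at least $1-\varepsilon$ for large odd $n$, and at most $\varepsilon$ for large even $n$. ∎

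## 5. Compton's case

We use two classical results.

* *Hanf locality* [6]. Fix a finite relational language, a depth $d$ and a degree bound. There are $r,s$ such that two finite structures obeying the bound are $\equiv_d$-equivalent whenever each isomorphism type of rooted radius-$r$ ball appears equally often in both, or at least $s$ times in both.
* *Goncharov's theorem* (see [2]). For fixed $h$, the numbers of cycles of lengths $1,\dots,h$ in a uniform permutation converge jointly in distribution to independent Poisson variables with means $1,\frac12,\dots,\frac1h$.

### Proof of Theorem 1(e)

Let $\varphi$ have depth $d$. Take $r$ from Hanf locality with degree bound $2$, and put $h=2r+1$. All points on cycles longer than $h$ have isomorphic radius-$r$ balls. So all sufficiently large permutations with a given vector of counts of cycles of lengths $1,\dots,h$ agree on $\varphi$.

By Goncharov's theorem, each such vector has a limiting probability, and finitely many vectors carry all but $\varepsilon$ of the mass. Convergence follows as in (b). The probability of having a fixed point tends to $1-1/e$, so the zero–one law fails. ∎

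This completes the proof of Theorem 1.

## 6. The width of the window

### Proof of Theorem 2(i)

We replace the Ackermann recursion by the run of a Turing machine, encoded as in Trakhtenbrot's theorem [10, Chapter 9].

Take a deterministic machine with one tape, whose cells are $1,2,\dots$. It starts at time $1$ on cell $1$ of a blank tape, marks the cells it visits, and runs through stages $k=1,2,\dots$. In stage $k$ it does the following.

1. It gives a *signal*, by spending one step in a state named *even* or *odd* according to the parity of $k$. These two states have no other use.
2. It counts the number $v_k$ of cells visited up to that signal, and computes $m_k=2^{v_k^2}$.
3. It finds the least $n_k\ge M(m_k)$ with $\delta(n_k)\le M(m_k)^{-2}$.
4. It visits $n_k$ new cells.

Step 3 can be carried out because $\delta$ is computable and $\liminf\delta(n)=0$.

Let $t_k$ be the time of the $k$th signal. The machine visits infinitely many cells, so it never repeats a configuration. Hence $t_k\le2^{O(v_k)}$. Together with step 4, this gives
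$$t_k<m_k\le n_k<t_{k+1}\qquad\text{for large }k.$$

Let $B(t,i)$ record the symbol in cell $i$ at time $t$, together with the state if the head is there. Number the possible records $1,\dots,C$. Three rules determine $B$:

* $B(1,1)$ is the initial record.
* $B(t,i)$ is the blank record if $i>t$.
* Otherwise, $B(t,i)$ is a fixed function of $B(t-1,i-1)$, $B(t-1,i)$ and $B(t-1,i+1)$, with the first omitted when $i=1$.

Now call $R$ a certificate if each $(t,i,c)\in R$ is given by one of the first two rules, or follows from triples of $R$ by the third. There are finitely many records, so this is a TOTO condition on coded relations. By induction on $t$, every triple in a certificate has $c=B(t,i)$. Conversely, for $m\ge C$, the set
$$G'_m=\{(t,i,B(t,i)):t<m,\ i\le m\}\subseteq[m]^3$$
is a certificate.

Let $\varphi$ say that the latest signal recorded in any coded certificate is *even*. For large $k$, Lemma 3 shows that $G'_{m_k}$ is coded in $\Pi_{n_k}$ with probability at least $1-9/m_k$. This certificate records the $k$th signal. No coded certificate records a later one, since $t_{k+1}>n_k$. So with probability tending to $1$, $\varphi$ holds exactly when $k$ is even.

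For the last assertion of (i), take $\delta(n)=|q(n)-1|$. ∎

### Proof of Theorem 2(ii)

Enumerate the TOTO sentences as $\varphi_1,\varphi_2,\dots$. For fixed $q<1$, let $P_i(q)\in[0,1]$ be the limiting probability of $\varphi_i$, which exists by Theorem 1(b). By a diagonal argument, there are positive rationals $q_1<q_2<\cdots$ tending to $1$ such that $\lim_kP_i(q_k)$ exists for every $i$.

Choose $N_1<N_2<\cdots$ such that, for all $n\ge N_k$ and $i\le k$, the probability of $\varphi_i$ under $\mathrm{Mallows}(n,q_k)$ is within $1/k$ of $P_i(q_k)$. Put $q(n)=q_k$ for $N_k\le n<N_{k+1}$, and $q(n)=q_1$ for $n<N_1$. Under $\mathrm{Mallows}(n,q(n))$, the probability of each $\varphi_i$ tends to $\lim_kP_i(q_k)$. ∎
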